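# Particle creation by de Sitter black holes: the probabilities of rare events

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean number of particles created by a black hole forming in a de Sitter universe is known to involve two temperatures. We determine the probabilities of the outcomes of late-time measurements on these particles, including the exponentially rare ones. We consider a massless minimally coupled scalar field, in an arbitrary Hadamard state, on a collapse spacetime which ends as any subextremal Schwarzschild- or Kerr-de Sitter spacetime. For wave packets in a fixed band observed after a waiting time $\tau$, each probability equals its two-temperature value up to a *relative* error $e^{-\gamma\tau}$ and a remainder smaller than every exponential. Superradiant modes are included, and no geometric optics approximation is made. We deduce that the counts obey a large deviation law with an explicit, state-independent rate function, and that the entropy exchanged between the horizons obeys a fluctuation theorem. These laws hold when the counting time is any fixed multiple of the waiting time. We show that the remainder cannot be improved, and that state independence fails when the ratio of the two times diverges.

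## 1 Introduction

A black hole formed by gravitational collapse radiates thermally [1]. For a vacuum initial state the occupation numbers of individual modes are thermally distributed as well [2], and the response to incident quanta is known [3]. The late-time radiation is described by the Unruh state [4]. Fredenhagen and Haag [5] showed that its spectrum depends only on the short-distance form of the state at the horizon.

With a positive cosmological constant there is a second horizon and a second temperature [6]. Bhattacharya [7] studied a collapse in this setting. He took the cosmological Kruskal vacuum as the 'in' state and traced rays back through the collapsing body. For non-superradiant modes he found the mean spectra $\Gamma n_H$ and $(1-\Gamma)n_C$, where $\Gamma$ is the greybody factor and $n_H,n_C$ are the Planck factors of the two horizons.

There are also rigorous treatments. Limits of expectation values were obtained in models of collapse in [8], and Drouot [9] proved an exponential rate of convergence for Schwarzschild-de Sitter. Unruh states for charged and rotating de Sitter black holes were constructed in [10]. Recently Gralla, Mizuno and Salamat [11] argued that all the $n$-point functions of a Hadamard state approach those of the Unruh state in Schwarzschild spacetime.

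However, these results control *absolute* errors. Even convergence in norm at a rate $e^{-c\tau}$ would say nothing about an event of probability below $e^{-c\tau}$. Such events are the subject of counting statistics: any particular record of a long observation is exponentially improbable, and so is a sustained flow of heat from the colder horizon to the hotter one. Counting statistics and fluctuation theorems are well known for thermal reservoirs [12] and have been applied to horizons [13]. In particular, the Gallavotti–Cohen symmetry was noted for Schwarzschild-de Sitter in [14], with the Unruh state assumed. Do the rare events of an actual collapse also forget the initial state?

In this paper we show that they do. For every outcome $E$ of a measurement on band-limited packets after a time $\tau$, we prove

$$
|\Pr\nolimits_\Psi(E)-\Pr\nolimits_0(E)|\le e^{-\gamma\tau}\Pr\nolimits_0(E)+C_k\,e^{-k\tau}\qquad\text{for every }k. \tag{1}
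$$

Here $\Psi$ is any Hadamard state, not necessarily Gaussian, and $\Pr_0$ is the two-temperature law. To our knowledge no estimate of this kind has been given for Hawking radiation.

The geometry is described in Section 2. In Section 3 we trace the modes back to an initial slice outside the matter, following the idea of [5], and split them as in [4]. This gives the spectra of [7]. The new step is in Section 3.4, where we show that the probability of finding $k$ Kruskal quanta is of $k$-th order in an exponentially small quantity, and transfer these quanta to the partner modes behind the horizons. Section 4 derives the large deviation laws and shows that the result is sharp. We conclude in Section 5.

We use the signature $(-+++)$ and set $\hbar=c=k_B=1$. A quantity depending on $\tau$ is *polynomial* if it is $O(\tau^C)$ for some $C$, and *negligible* if it is $O(e^{-c\tau})$ for some $c>0$. The sign $\simeq$ denotes equality up to a negligible term. All estimates are for large $\tau$ and are uniform in the packet labels. Prefactors may depend on the state, but the exponents in negligible terms will not.

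## 2 The metric, the horizon coordinates and the causal structure

The Kerr-de Sitter metric is

$$
ds^2=-\frac{\Delta_r}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\phi\Big)^2+\rho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}\Big),
$$

where

$$
\Delta_r=(r^2+a^2)\Big(1-\frac{\Lambda r^2}{3}\Big)-2Mr,\quad \Delta_\theta=1+\frac{\Lambda a^2}{3}\cos^2\theta,\quad \Xi=1+\frac{\Lambda a^2}{3},\quad \rho^2=r^2+a^2\cos^2\theta .
$$

We assume that $\Delta_r$ has four distinct real roots, the two largest being $r_H<r_C$. This includes Schwarzschild-de Sitter, with $a=0$ and $0<9\Lambda M^2<1$. For $X=H,C$ the surface gravity, angular velocity and area are

$$
\kappa_X=\frac{|\Delta_r'(r_X)|}{2(r_X^2+a^2)},\qquad \Omega_X=\frac{a\Xi}{r_X^2+a^2},\qquad \mathcal A_X=\frac{4\pi(r_X^2+a^2)}{\Xi}.
$$

Let $dr_\star=(r^2+a^2)\,dr/\Delta_r$, and put

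$$
u_H=t-r_\star,\qquad u_C=t+r_\star,\qquad \phi_X=\phi-\Omega_Xt,\qquad y=(\theta,\phi_X).
$$

We need two standard properties of these coordinates.

(i) The chart $(u_X,r,y)$ is regular across the past horizon $r=r_X$. In it, $\Box$ has smooth coefficients independent of $u_X$. The same expression for $\Box$ holds just behind the future horizon.

(ii) The Kruskal coordinate $x=\pm e^{-\kappa_Xu_X}$ is smooth across the future horizon and has a simple zero there. The upper sign applies in the exterior $r_H<r<r_C$ and the lower sign behind the horizon. Thus $x$ decreases when an observer crosses the horizon.

Let $t_*=t-\Phi(r)$ be a time function with spacelike level sets which is regular across both future horizons [15]. Then $(t_*,x,y)$ is a chart near each of them. Its mirror image $s=t+\Phi(r)$ is a time function regular across both past horizons, and $s-u_X$ is a smooth function of $r$ near $r_X$.

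By a *collapse spacetime* we mean a globally hyperbolic spacetime containing a causally convex open set isometric to

$$
\{t_*>0,\ r_H-\delta<r<r_C+\delta\}
$$

for some $\delta>0$. Nothing else is assumed about the matter or the earlier history. We fix a slab $\mathcal S=\{1\le t_*\le1+\delta'\}$, so thin that within it no signal from near a horizon reaches $r_H-\delta$ or $r_C+\delta$.

We use two classical results, valid in the whole subextremal range. They are Theorems 1.1 and 1.4 of Hintz [16], the second of which rests on [15].

**(W1)** The only mode solutions of $\Box w=0$ with real frequency that are smooth on both future horizons are the constants.

**(W2)** The retarded solution with a smooth source, supported in a bounded interval of $t_*$, equals a constant plus an element of $e^{-\epsilon t_*}H^k$, for some $\epsilon>0$ and all $k$.

The reflection $(t,\phi)\to(-t,-\phi)$ gives the same statements for the past horizons. By the closed graph theorem, Sobolev embedding and stationarity, (W2) then has the following consequence. If $f$ is smooth up to the past horizons and is supported in any unit interval of $s$, the advanced solution of $\Box w=f$ obeys

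$$
\|w\|_{C^k}\le C_k\|f\|_{C^{k'}}\tag{2}
$$

for some $k'=k'(k)$. The norms are taken over the exterior, in a stationary frame regular on the past horizons.

## 3 The field equation and particle creation

### 3.1 The mode functions and the detectors

Let $\psi$ be the real quantum field obeying $\Box\psi=0$, in a representation of the Weyl relations. The state is a unit vector $\Psi$ in the domain of all polynomials in the smeared fields; mixed states are included by purification. We assume that its $n$-point functions are distributions and that its two-point function is Hadamard. For test functions in a fixed compact set this implies three properties.

**(H1)** $\|\psi(h)\Psi\|\le C\|h\|_{H^{-1/2}}$. Indeed, up to a smooth kernel the two-point function is a multiple of a difference of distinguished parametrices [17], and these map $H^{-1/2}_{\rm comp}$ to $H^{1/2}_{\rm loc}$ [18].

**(H2)** In a chart with coordinates $z$, $\|\psi(he^{ik\cdot z})\Psi\|$ decreases rapidly as $k\to\infty$ in any closed cone whose nonzero covectors are positive on some future-directed timelike vector field over ${\rm supp}\,h$. This follows from the wave front set condition [17].

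**(H3)** The truncated $n$-point functions are smooth for $n\ne2$ [19].

The separated solutions are $e^{-i\omega t+im\phi}S(\theta)R(r)$. Here $S$ is a real spheroidal harmonic with label $l$, eigenvalue $\lambda_{lm}(\omega)$ and $\int S^2d\Omega=1$, and

$$
(\Delta_r\partial_r)^2R+\big[((r^2+a^2)\omega-a\Xi m)^2-\lambda_{lm}\Delta_r\big]R=0. \tag{3}
$$

Define

$$
\omega_X=\omega-m\Omega_X,\qquad \nu_X=\frac{\omega_X}{\kappa_X},\qquad n_X=\frac1{e^{2\pi\nu_X}-1}.
$$

A *band* $\mathcal B$ is a finite collection of compact frequency intervals, each carrying labels $(l,m)$, on which $\omega_C>0$ and $\omega_H\neq0$. Intervals with the same labels are disjoint, and $\int_{\mathcal B}$ includes the sum over intervals. The superradiant modes are those with $\omega_H<0$. Apart from the thresholds $\omega_X=0$, every mode or its complex conjugate belongs to some band.

The Frobenius method gives the modes coming from the two past horizons,

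$$
p^X=(|\omega_X|\mathcal A_X)^{-1/2}\,e^{-i\omega_Xu_X+im\phi_X}S(\theta)\,Y_X(r),\qquad Y_X(r_X)=1 . \tag{4}
$$

The function $Y_X$ is analytic at $r_X$, and all factors are analytic in $\omega$ near $\mathcal B$. The 'out' mode $p^{\rm out}$ is obtained by conjugating the radial function of $p^C$. By (W1), $p^H$ and $p^C$ are independent, so

$$
p^{\rm out}=\mathcal T p^H+\mathcal Rp^C,\qquad \Gamma:={\rm sgn}(\omega_H)|\mathcal T|^2=1-|\mathcal R|^2 . \tag{5}
$$

The last equality is the constancy of $\Delta_r\,{\rm Im}(\bar RR')$. The coefficients $\mathcal T,\mathcal R$ are analytic near $\mathcal B$. Also $\Gamma\ne0$, because $p^{\rm out}$ and $p^C$ are independent.

We observe the field in a window $[\tau,\tau+T]$, with $T$ polynomial. Call an amplitude $A\in L^2(\mathcal B)$ *localised* if its norm is polynomial and the following holds on each interval of $\mathcal B$. For every $\eta>0$, the profile $\int Ae^{-i\omega s}d\omega$ has negligible $L^2$ norm outside

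$$
W_\eta=[\tau-\eta\tau,\ \tau+T+\eta\tau].
$$

Examples are given in Section 4.1.

**Lemma.** Let $A$ be localised, and let $g$ be a fixed function, analytic near $\mathcal B$, with values in a Banach space. Then $\int Ag\,e^{-i\omega s}d\omega$ and each of its $s$-derivatives are negligible outside every $W_\eta$, both pointwise and in $L^2$.

*Proof.* Work on one interval. There are cut-offs $\chi_n$, equal to one on it and supported in a fixed small neighbourhood, with $|\chi_n^{(k)}|\le(Cn)^k$ for $k\le n$ [20, Theorem 1.4.2]. By Cauchy's estimates, the Fourier transform of $g\chi_n$ is bounded by $C\min\{1,(C'n/|s|)^n\}$.

Choose $n=\lfloor\eta\tau/(eC')\rfloor$. This transform then has polynomial $L^1$ and $L^2$ norms, and negligible ones on $|s|>\eta\tau$. The integral in question is its convolution with the profile of $A$, so it is negligible outside $W_{2\eta}$. A derivative in $s$ only multiplies $g$ by $-i\omega$. ∎

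Now take $d$ packets, with $d$ polynomial and with localised amplitudes,

$$
P_j=P_j^H+P_j^C,\qquad P^X_j=\int_{\mathcal B}A_j^X\,p^Xd\omega ,
$$

and form the matrices

$$
J_{ij}=\sum_X\int_{\mathcal B}{\rm sgn}(\omega_X)\,\bar A^X_iA^X_j\,d\omega,\qquad 
\mathcal N_{ij}=\sum_X\int_{\mathcal B}|n_X|\,\bar A^X_iA^X_j\,d\omega . \tag{6}
$$

We call the family *admissible* if $\mathcal N$ and $J^{-1}$ are bounded in operator norm, uniformly in $\tau$. By (5) and the Lemma, any orthonormal family of 'out' packets $\int A_jp^{\rm out}d\omega$ with localised $A_j$ is admissible. It has $J=1$ and

$$
\mathcal N_{ij}=\int_{\mathcal B}\mathfrak n\,\bar A_iA_j\,d\omega,\qquad \mathfrak n=\Gamma n_H+(1-\Gamma)n_C . \tag{7}
$$

The detector occupies a fixed tube anywhere between the horizons. Let $\sigma(r)$ rise smoothly from 0 to 1 across this tube. Let $\chi(s)$ equal one on $W_{1/2}$ and fall to zero within unit distance of it, with a fixed shape. The operator associated with $P_j$ is

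$$
b_j=i\,\psi\big(\chi\,[\Box,\sigma]\bar P_j\big). \tag{8}
$$

This is the Klein–Gordon flux of $\psi$ against $P_j$ through the tube. Its test function is smooth and compactly supported at late times, so nothing has to be evaluated on a horizon.

### 3.2 Tracing the modes back

Let $\zeta(t_*)$ rise from 0 to 1 inside $\mathcal S$. For a function $w$ on $\mathcal S$ set

$$
\mathfrak a[w]=i\psi([\Box,\zeta]\bar w).
$$

When $w$ is a solution, this is the Klein–Gordon product $(w,\psi)$. By (H1),

$$
\|\mathfrak a[w]\Psi\|+\|\mathfrak a[w]^\dagger\Psi\|\le C\|w\|_{H^{1/2}(\mathcal S)} . \tag{9}
$$

We need an elementary bound for this norm. Extend $|x|$ to a positive function away from the horizons. Suppose that $e$ is supported where $-\ln|x|$ is at most polynomial, and that $|e|+|x||\partial e|\le\varepsilon$ on $\mathcal S$. Its dyadic piece at $|x|\sim2^{-n}$ has $L^2$ norm $O(2^{-n/2}\varepsilon)$ and $H^1$ norm $O(2^{n/2}\varepsilon)$, and hence $H^{1/2}$ norm $O(\varepsilon)$. Summing over the pieces,

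$$
\|e\|_{H^{1/2}(\mathcal S)}\le C\tau^C\varepsilon . \tag{10}
$$

Let $w_j$ be the advanced solution of $\Box w_j=-\chi[\Box,\sigma]P_j$. The function $\zeta w_j$ has compact support, so $\psi(\Box(\zeta\bar w_j))=0$. This gives exactly $b_j=\mathfrak a[w_j]$.

To find $w_j$, observe that

$$
V_j=(1-\sigma)P^H_j-\sigma P_j^C
$$

is smooth up to both past horizons and satisfies $\Box V_j=-[\Box,\sigma]P_j$. Therefore $\chi V_j-w_j$ is the advanced solution with source $[\Box,\chi]V_j$. By the Lemma this source is negligible in every $C^k$. By (2), $\chi V_j-w_j$ is negligible in $C^1$, and it vanishes for $s>T+2\tau$. On $\mathcal S$, a derivative in the chart $(t_*,x,y)$ is $O(1/|x|)$ times a derivative in the frame used in (2). Thus (10) shows that $\chi V_j-w_j$ is negligible in $H^{1/2}(\mathcal S)$.

On $\mathcal S$ the support of $\chi V_j$ consists of two layers, one outside each horizon, in which $x$ is negligible. We may replace $Y_X$ by 1 there, since $Y_X-1=O(x)$. We may also replace $\chi(s)$ by $\chi(u_X)$, by the Lemma. Both errors are negligible in $H^{1/2}$ by (10).

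What remains is a superposition of the functions $e^{-i\omega_Xu_X}1_{x>0}=x^{i\nu_X}1_{x>0}$. We split these by Unruh's identity,

$$
x^{i\nu}1_{x>0}=(1+n)(x+i0)^{i\nu}-n\,(x-i0)^{i\nu},\qquad n=\frac1{e^{2\pi\nu}-1}. \tag{11}
$$

It holds for either sign of $\nu$, because $(x\pm i0)^{i\nu}=e^{\mp\pi\nu}|x|^{i\nu}$ for $x<0$. Let $F_j^{X\pm}(x,y)$ be the superpositions arising from the two terms of (11), and put $G_j^\pm=\sum_X\chi(u_X)F_j^{X\pm}$. We have shown that

$$
b_j=\alpha_j+\beta_j^\dagger+\mathfrak a[e_j],\qquad \alpha_j=\mathfrak a[G_j^+],\qquad\beta_j^\dagger=\mathfrak a[G_j^-],\qquad \|e_j\|_{H^{1/2}}\simeq0 . \tag{12}
$$

The position of the tube affects only $e_j$.

Each $G=G_j^\pm$ is smooth, has polynomial derivatives in $u_X$ and $y$, and is supported in a set of negligible volume. Together with (10) and property (i) of Section 2, this gives

$$
\|G\|_{L^2}+\|\partial_yG\|_{L^2}+\|\Box G\|_{L^2}\simeq0,\qquad \|G\|_{H^{1/2}}\le C\tau^C . \tag{13}
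$$

### 3.3 The Bogoliubov relations and the mean spectra

We first compute the commutators. For solutions, $[\mathfrak a[w],\mathfrak a[w']^\dagger]$ equals

$$
(w,w')=-i\int\nabla^a\zeta\,(\bar w\nabla_aw'-w'\nabla_a\bar w)\,d{\rm vol}.
$$

Both expressions are continuous on $H^{1/2}\times H^{1/2}$, the commutator by (9). By (13) and the energy estimate, each $G$ differs negligibly in $H^1(\mathcal S)$ from the solution with the same data at $t_*=1$. The formula therefore holds for the $G$'s and their conjugates up to negligible errors.

In this integral, terms without an $x$-derivative, or with an extra factor of $x$, are negligible because the support is small. At $x=0$, $g^{t_*x}\sqrt{-g}$ is the area density of the horizon. Hence

$$
(G,G')\simeq-i\sum_X\int dx\,d\mathcal A\,(\bar G\,\partial_xG'-G'\partial_x\bar G).
$$

Change variables to $u_X$, remove $\chi$ by the Lemma, and apply Plancherel's theorem. With the normalisation (4), the side $x>0$ contributes with weight ${\rm sgn}\,\nu$ and the side $x<0$ with weight $-{\rm sgn}\,\nu$. The total weights for $(G^+,G^+)$ and $(G^-,G^-)$ are respectively

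$$
{\rm sgn}\,\nu\,(1+n)^2(1-e^{-2\pi\nu})=|n|+{\rm sgn}\,\nu,\qquad {\rm sgn}\,\nu\;n^2(1-e^{2\pi\nu})=-|n| .
$$

The weight for $(G^+,G^-)$ contains the factor $1-e^{-\pi\nu}e^{\pi\nu}=0$. The products $(G,\bar G')$ are negligible, since $(\omega,m)$ and $(-\omega,-m)$ cannot both have $\omega_C>0$. Thus

$$
[\alpha_i,\alpha_j^\dagger]\simeq(\mathcal N+J)_{ij},\qquad[\beta_j,\beta_i^\dagger]\simeq\mathcal N_{ij}, \tag{14}
$$

and the other independent commutators are negligible.

Next we show that $\alpha_j$ and $\beta_j$ almost annihilate the state:

$$
\|\alpha_j\Psi\|\simeq0,\qquad\|\beta_j\Psi\|\simeq0 . \tag{15}
$$

The contribution of one horizon to either operator is $\pm\mathfrak a[G]$ with $G=\chi(u_X)F$, where $F$ is $F_j^{X+}$ or $\overline{F_j^{X-}}$. In both cases $F$ extends to a bounded holomorphic function of $x$ in the upper half plane. Its Fourier transform in $x$ is therefore supported in $\xi\ge0$.

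Let $D=F-G$. Then $\hat G=-\hat D$ for $\xi<0$. Applying Plancherel's theorem to the differences $D(x+h)-D(x)$ and integrating with $dh/h^2$ gives

$$
\int_{\xi<0}|\xi||\hat G|^2d\xi\le C\iint\frac{|D(x)-D(x')|^2}{(x-x')^2}dx\,dx'\le C\sum_{x\gtrless0}\|D\|^2_{H^1(du_X)} . \tag{16}
$$

For the second inequality, note that in terms of $u=u_X$ the measure is $\kappa_X^2\,du\,du'/4\sinh^2[\kappa_X(u-u')/2]$, with $\cosh$ replacing $\sinh$ for points on opposite sides. After integration over $y$, the right side of (16) is negligible by the Lemma.

Localise $G$ by a partition of unity in $(t_*,y)$ near ${\rm supp}\,d\zeta$, and Fourier transform in all four coordinates. Write the covector as $(\xi,k_\perp)$, and split the transform along a narrow cone $|k_\perp|\le c\,\xi$. Each part is multiplied by a fixed cut-off equal to one on the localised support.

- Inside the cone, $\bar G$ carries covectors close to $-dx$, which is positive on future-directed timelike vectors at the horizon. By (H2), this part contributes at most $C\|G\|_{L^2}$ to $\|\mathfrak a[G]\Psi\|$.
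- Outside the cone, $|\xi|\le C|k_\perp|$ unless $\xi<0$. The squared $H^{1/2}$ norm of this part is thus bounded by a constant times $\|G\|_{L^2}^2+\|\partial_yG\|^2_{L^2}$ plus the integral of (16) over $y$. We then apply (9).

Both contributions are negligible, which proves (15).

Equations (12), (14) and (15) now give

$$
[b_i,b_j^\dagger]\simeq J_{ij},\qquad[b_i,b_j]\simeq0,\qquad\langle\Psi,b_j^\dagger b_i\Psi\rangle\simeq\mathcal N_{ij}. \tag{17}
$$

With (7), these are the two spectra of [7], now for every Hadamard state and including superradiance.

The small errors in the commutators come from the finite duration of the observation, and are easily removed. Suppose the Hermitian components of the $b_j$ have commutator matrix $\Theta'$ instead of the desired $\Theta$. The change of basis $(\Theta^{-1}\Theta')^{-1/2}\simeq1$ turns $\Theta'$ into $\Theta$. From now on $b_j$ denotes the operators so normalised. They satisfy $[b_i,b_j^\dagger]=J_{ij}$ and $[b_i,b_j]=0$ exactly.

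### 3.4 The probabilities

An outcome of a measurement on these modes is an operator $0\le E\le1$ in the von Neumann algebra generated by the $b_j$. This includes outcomes of sequences of measurements. Put $\Pr_\Psi(E)=\langle\Psi,E\Psi\rangle$. Let $\Pr_0(E)$ be the probability in the Gaussian state with

$$
\langle b_i\rangle=\langle b_ib_j\rangle=0,\qquad\langle b_j^\dagger b_i\rangle=\mathcal N_{ij}.
$$

**Theorem.** For every collapse spacetime and every admissible family of packets there is a $\gamma>0$ with the following property. For every Hadamard state $\Psi$ and every $k$ there is a constant $C_k$ such that (1) holds for all large $\tau$ and all outcomes $E$.

*Proof.* **(i) The partner modes.** By (6) and admissibility, $\mathcal N$ and $\mathcal N+J$ are positive and bounded, with bounded inverses. A linear change of the $b_j$, bounded with bounded inverse, makes $\mathcal N$ diagonal and $J={\rm diag}(\pm1)$. Wherever the sign is negative, interchange $b_j$ with $b_j^\dagger$ and $\alpha_j$ with $\beta_j$. We may thus assume that $J=1$ and $\mathcal N={\rm diag}(\bar n_j)$, with the $\bar n_j$ in a fixed compact subset of $(0,\infty)$.

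Define

$$
c_j=\sqrt{\frac{1+\bar n_j}{\bar n_j}}\,\beta_j+\sqrt{\frac{\bar n_j}{1+\bar n_j}}\,\alpha_j^\dagger .
$$

By (14), the $b_j$ and $c_j$ together are canonical up to negligible errors. Subtract negligible combinations of the $b_i,b_i^\dagger$ from the $c_j$ so that the two sets commute, and then normalise the $c_j$ as above. The $2d$ operators

$$
\hat a_j=\sqrt{1+\bar n_j}\,b_j-\sqrt{\bar n_j}\,c_j^\dagger,\qquad \hat a_{d+j}=\sqrt{1+\bar n_j}\,c_j-\sqrt{\bar n_j}\,b_j^\dagger \tag{18}
$$

are now exactly canonical.

They equal $\alpha_j/\sqrt{1+\bar n_j}$ and $\beta_j/\sqrt{\bar n_j}$, up to fields smeared with test functions in $\mathcal S$ of negligible $H^{-1/2}$ norm. By (13) and (15), we therefore have $\hat a_i=\psi(h_i)$, with $h_i$ supported in a fixed compact set and

$$
\|h_i\|_{H^{-1}}\le C\varepsilon,\qquad\|\hat a_i\Psi\|\le C\varepsilon,\qquad\varepsilon=e^{-c\tau}. \tag{19}
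$$

The commutation relations then show that $\|\hat a_i^\dagger\Psi\|$ is bounded.

**(ii) The number of Kruskal quanta.** Let $K=\sum_i\hat a_i^\dagger\hat a_i$. Its factorial moments are

$$
\langle K(K-1)\cdots(K-n+1)\rangle=\sum_{i_1,\dots,i_n}\|\hat a_{i_1}\cdots\hat a_{i_n}\Psi\|^2 .
$$

Expand each term in truncated functions. A truncated function of order $n'\ne2$ is $O(\varepsilon^{n'})$, by (H3) and the first bound in (19). One of order two is normally ordered, so it is $O(\varepsilon)$ by the second bound and the Cauchy–Schwarz inequality. Each of the $2n$ operators thus contributes at least a factor $\varepsilon^{1/2}$, and

$$
\|1_{K\ge n}\Psi\|\le C_n(2d\varepsilon)^{n/2}\qquad\text{for every }n. \tag{20}
$$

**(iii) Moving the quanta to the partners.** By the Stone–von Neumann theorem, the Hilbert space is the Fock space of the $b_j,c_j$ tensored with a further factor. Let $|0\rangle$ be the vacuum of the $\hat a_i$. By (18) it is a product of two-mode squeezed states, and its restriction to the $b_j$ is $\Pr_0$. Write $\mathsf M=E^{1/2}$, so that $\|\mathsf M|0\rangle\|^2=\Pr_0(E)$.

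Inverting (18) shows that $c_j/\sqrt{\bar n_j}$ equals $\hat a_j^\dagger$ plus a multiple of $\hat a_{d+j}$. Likewise $c_j^\dagger/\sqrt{1+\bar n_j}$ equals $\hat a_{d+j}^\dagger$ plus a multiple of $\hat a_j$. Wick's theorem therefore gives

$$
\hat a_{i_1}^\dagger\cdots\hat a_{i_n}^\dagger|0\rangle=\mathsf R\,|0\rangle ,
$$

where $\mathsf R$ is a polynomial of degree $n$ in the $c_j,c_j^\dagger$ *alone*. The number of its terms and its coefficients are bounded in terms of $n$ only. (This is an elementary case of the modular relation between an algebra and its commutant.) In particular $\mathsf R$ commutes with $\mathsf M$.

Let $N_c=\sum_jc_j^\dagger c_j$, which also commutes with $\mathsf M$, and put $L=d\tau^2$. On the subspace $N_c\le L$ we have $\|\mathsf R\|\le C_nL^{n/2}$. For a small fixed $c>0$ we have $\langle0|e^{cN_c}|0\rangle\le e^{Cd}$, so $\|\mathsf R\,1_{N_c>L}|0\rangle\|\le C_ne^{-c'\tau^2}$. Together these give

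$$
\|\mathsf M\mathsf R|0\rangle\|\le C_n\big(L^{n/2}\|\mathsf M|0\rangle\|+e^{-c'\tau^2}\big). \tag{21}
$$

Let $\Psi_n=1_{K=n}\Psi$. Expand it in the at most $(2d)^n$ occupation states of the $\hat a_i$, with coefficients in the further factor. By (20), (21) and the Cauchy–Schwarz inequality,

$$
\|\mathsf M\Psi_n\|\le C_n\,\varepsilon_1^{\,n}\big(\|\mathsf M|0\rangle\|+e^{-c'\tau^2}\big),\qquad n\ge1 .
$$

Here $\varepsilon_1=e^{-2\gamma\tau}$, with $\gamma>0$ chosen so that $2d\sqrt{L\varepsilon}=O(\varepsilon_1)$. This $\gamma$ depends neither on $n$ nor on the state.

**(iv) Summation.** We have $\|\mathsf M\Psi_0\|=\|\Psi_0\|\,\|\mathsf M|0\rangle\|$, and $\|\Psi_0\|=1-O(\varepsilon_1^2)$. Add the terms with $1\le n<k$, and bound the rest of $\Psi$ by (20). The result is

$$
\Big|\sqrt{\Pr\nolimits_\Psi(E)}-\sqrt{\Pr\nolimits_0(E)}\Big|\le C_k\Big(\varepsilon_1\sqrt{\Pr\nolimits_0(E)}+\varepsilon_1^k\Big).
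$$

Since $2\varepsilon_1^k\sqrt{\Pr_0(E)}\le\varepsilon_1\Pr_0(E)+\varepsilon_1^{2k-1}$, it follows that

$$
|\Pr\nolimits_\Psi(E)-\Pr\nolimits_0(E)|\le C_k\big(\varepsilon_1\Pr\nolimits_0(E)+\varepsilon_1^{2k-1}\big).
$$

For large $\tau$ we have $C_k\varepsilon_1\le e^{-\gamma\tau}$, and any bounded range of $\tau$ can be absorbed into the constant of the remainder. As $k$ is arbitrary, (1) follows. ∎

As a first consequence, take $d=O(\tau)$ orthonormal 'out' packets diagonalising (7), with eigenvalues $\bar n_j$. Any record of counts $N_j$ with $\sum_jN_j=O(\tau)$ has $\Pr_0\ge e^{-C\tau}$. Hence, uniformly over such records,

$$
\Pr\nolimits_\Psi(N_1,\dots,N_d)=\big(1+O(e^{-\gamma\tau})\big)\prod_{j=1}^d\frac{\bar n_j^{N_j}}{(1+\bar n_j)^{N_j+1}} . \tag{22}
$$

The radiation of the two horizons thus combines into a single geometric distribution in each mode.

## 4 The case of large fluctuations

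### 4.1 The wave packets

Let $T\ge c\tau$, and let $\mathcal B_0$ be a band contained in the interior of $\mathcal B$. Let $\varpi(s)$ be $T^{-1/2}$ times the convolution of $1_{[\tau,\tau+T]}$ with a normalised Gaussian of variance $\tau$. For each $\omega_j\in(2\pi/T)\mathbb Z$ in $\mathcal B_0$, take the amplitude

$$
(2\pi)^{-1/2}\int\varpi(s)\,e^{i(\omega-\omega_j)s}ds . \tag{23}
$$

It is $O(T^{1/2}e^{-\tau(\omega-\omega_j)^2/2})$, so restricting it to the corresponding interval of $\mathcal B$ is a negligible change. The restricted amplitudes are localised.

For one interval, let $U$ send $(z_j)$ to the corresponding linear combination of these amplitudes. Periodicity gives

$$
\|Uz\|^2\simeq\int_0^T\Big|\sum_jz_je^{-i\omega_js}\Big|^2\sum_n\varpi(s+nT)^2\,ds .
$$

The nonnegative numbers $T^{1/2}\varpi(s+nT)$ sum to one, and all but two have a negligible sum. Hence $1/3\le U^\dagger U\le1$.

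By the same formula, translating $\varpi$ by $s_0$ changes $U$ by $O(|s_0|\tau^{-1/2})$. Multiplication by a smooth compactly supported $g(\omega)$ is an average of time translations. Therefore

$$
gU=U\,{\rm diag}\,g(\omega_j)+O(\tau^{-1/2}).
$$

Combining this with the adjoint of the relation for $\bar g$ shows that $U^\dagger U$ commutes with ${\rm diag}\,g(\omega_j)$ up to $O(\tau^{-1/2})$. So does $(U^\dagger U)^{-1/2}$, by its power series. The columns $A_j$ of $U(U^\dagger U)^{-1/2}$ are thus orthonormal and localised, and in operator norm

$$
\int_{\mathcal B}\bar A_i\,g\,A_j\,d\omega=g(\omega_j)\delta_{ij}+O(\tau^{-1/2}). \tag{24}
$$

### 4.2 The rate function and the fluctuation theorem

Assign a smooth weight $q(\omega,m)$ to each quantum, for example its energy. We consider two experiments.

*Emission.* Count the quanta $N_j'$ in the packets $\int A_jp^{\rm out}d\omega$, and put $Q=\sum_jq(\omega_j)N_j'$. Here we take $q>0$.

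*Exchange.* First count the quanta $N_j$ in the incoming packets $\int A_jp^Cd\omega$, and then count the $N'_j$. Put $Q=\sum_jq(\omega_j)(N_j'-N_j)$. This is the usual two-measurement definition of the net transfer to the cosmological horizon. Here $q$ is real and does not vanish identically on $\mathcal B_0$.

The combined family in the second experiment is admissible. Indeed, by (24) its matrix $J$ consists, up to $O(\tau^{-1/2})$, of $2\times2$ blocks with determinant $1-|\mathcal R|^2=\Gamma\ne0$.

We compute first in the state $\Pr_0$. For $0<z_j,z_j'<1$, the generating function of the exchange experiment is

$$
\Big\langle\prod_jz_j^{N_j}z_j'^{\,N_j'}\Big\rangle_0=\text{the average of }\langle\mathsf X^\dagger\mathsf Y\mathsf X\rangle_0\text{ over the phases }\varphi_j,
$$

where

$$
\mathsf X=\prod_j(\sqrt{z_j}\,e^{i\varphi_j})^{b_j^{{\rm in}\dagger}b_j^{\rm in}},\qquad \mathsf Y=\prod_j(z_j')^{b_j^{{\rm out}\dagger}b_j^{\rm out}}.
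$$

Insert in each factor the identity

$$
z^{b^\dagger b}=\frac1{\pi(1-z)}\int d^2\xi\;e^{-|\xi|^2/(1-z)}e^{\xi b^\dagger}e^{-\bar\xi b},\qquad|z|<1 .
$$

The resulting Gaussian integral gives

$$
\langle\mathsf X^\dagger\mathsf Y\mathsf X\rangle_0=\det(1+\mathcal Z\mathcal C)^{-1}. \tag{25}
$$

Here $\mathcal Z$ is the diagonal matrix of the numbers $1-z$ belonging to all the factors. The matrix $\mathcal C$ consists of the ordered contractions: its entries are those of $\mathcal N$, with $J$ added when the annihilation operator belongs to an earlier factor in the product.

By (24), $\mathcal C$ differs by $O(\tau^{-1/2})$ from a direct sum of $3\times3$ blocks, one for each frequency. A block describes a thermal incoming mode scattered according to (5), and its determinant can be found directly. The weight $z^N$ multiplies the incoming state by $[1+(1-z)n_C]^{-1}$ and changes its mean occupation to $n'=zn_C/[1+(1-z)n_C]$. The outgoing mode is then thermal with mean $\Gamma n_H+(1-\Gamma)n'$. The determinant of the block is therefore

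$$
\mathcal D=[1+(1-z)n_C]\,[1+(1-z')\Gamma n_H]+(1-z')(1-\Gamma)\,z\,n_C ,
$$

independently of the phase. For exchange we set $z'=1/z=e^{\lambda q}$. For emission we omit $\mathsf X$ and set $z'=e^{\lambda q}$. This gives

$$
\begin{aligned}
\mathcal D_{\rm ex}&=1-\Gamma n_H(1+n_C)(e^{\lambda q}-1)-\Gamma n_C(1+n_H)(e^{-\lambda q}-1),\\
\mathcal D_{\rm em}&=1-\mathfrak n\,(e^{\lambda q}-1).
\end{aligned} \tag{26}
$$

The first is the familiar bosonic expression [12]. Both $\Gamma n_H$ and $\Gamma(1+n_H)$ are positive, for superradiant modes as well, so $\mathcal D$ is concave in $\lambda$.

Let $\mathcal I\ni0$ be the open interval of $\lambda$ on which $\mathcal D>0$ throughout $\mathcal B_0$. On a compact subinterval the blocks have bounded inverses. There the determinant in (25) does not vanish for large $\tau$, and its modulus is $e^{O(T\tau^{-1/2})}\prod_j\mathcal D(\omega_j)$. It is real by analytic continuation, and positive by continuity from $\lambda=0$.

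A generating function of a positive measure converges up to its first real singularity (the theorems of Pringsheim and Landau). Applying this first along $z_j=z_j'=z$ past $z=1$, and then in $\lambda$, we see that the phase average of (25) represents $\langle e^{\lambda Q}\rangle_0$ on that subinterval. Consequently

$$
\lim_{\tau\to\infty}\frac1T\ln\langle e^{\lambda Q}\rangle_0=\mathcal F(\lambda):=-\int_{\mathcal B_0}\frac{d\omega}{2\pi}\ln\mathcal D,\qquad\lambda\in\mathcal I . \tag{27}
$$

The function $\mathcal F$ is smooth and strictly convex. Concavity of $\mathcal D$ gives $\lambda\mathcal F'\ge\int(\mathcal D^{-1}-1)\,d\omega/2\pi$. At a finite endpoint of $\mathcal I$, $\mathcal D$ is Lipschitz in $\omega$ and has a zero, so this integral diverges. Thus the range of $\mathcal F'$ is $\mathbb R$ for exchange and $(0,\infty)$ for emission.

For $\mu$ in this range put

$$
I(\mu)=\sup_{\lambda\in\mathcal I}\,[\lambda\mu-\mathcal F(\lambda)] .
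$$

The Gärtner–Ellis argument [21], namely Chebyshev's inequality and tilting at $\mathcal F'(\lambda)=\mu$, shows that the tail of $Q/T$ beyond $\mu$ has $\Pr_0=e^{-TI(\mu)+o(T)}$. When $T$ is proportional to $\tau$, we can choose $k$ in (1) so large that the remainder is negligible relative to this probability. We obtain the following.

**Corollary.** Let $T=\vartheta\tau$, with any fixed $\vartheta>0$. In both experiments and in every Hadamard state,

$$
\begin{aligned}
\lim_{\tau\to\infty}T^{-1}\ln\Pr\nolimits_\Psi(Q\ge\mu T)&=-I(\mu)\qquad\text{for }\mu>\mathcal F'(0),\\
\lim_{\tau\to\infty}T^{-1}\ln\Pr\nolimits_\Psi(Q\le\mu T)&=-I(\mu)\qquad\text{for }\mu<\mathcal F'(0),
\end{aligned} \tag{28}
$$

for every $\mu$ in the range of $\mathcal F'$. Moreover, the ratio of each of these probabilities to its value under $\Pr_0$ is $1+O(e^{-\gamma\tau})$.

Now choose $q=2\pi(\nu_C-\nu_H)$ in the exchange experiment, assuming that it is not identically zero. By the first laws of the two horizons, this is the change of their total entropy when one quantum passes from the black hole to the cosmological horizon.

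Since $n_H(1+n_C)=e^q\,n_C(1+n_H)$, Eq. (26) is invariant under $\lambda\to-1-\lambda$. The rate function of every Hadamard state therefore obeys the fluctuation theorem

$$
I(-\mu)=I(\mu)+\mu . \tag{29}
$$

The minimum of $\mathcal F$ is at $\lambda=-1/2$, so $\mathcal F'(0)>0$ and $I(0)=-\mathcal F(-1/2)$. The probability that the exchange in the band fails to increase the total horizon entropy is thus

$$
\Pr\nolimits_\Psi(Q\le0)=\exp\left\{-T\int_{\mathcal B_0}\frac{d\omega}{2\pi}\ln\left[1+\frac{\Gamma\,\sinh^2\frac\pi2(\nu_C-\nu_H)}{\sinh\pi\nu_H\,\sinh\pi\nu_C}\right]+o(T)\right\}. \tag{30}
$$

### 4.3 The necessity of the waiting time

We finally show that neither the remainder in (1) nor the restriction on $T$ in the Corollary can be improved. Consider the emission experiment with any polynomial $T\ge c\tau$. Let $R(\tau)$ be any function with $R/\tau\to\infty$, and let $\Psi$ be any Hadamard state.

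For each large integer $\tau$, let $b'$ be the operator (8) for one 'out' packet of the form (23). We take it at one of the frequencies $\omega_j$, but with the shorter window of length $\min(T,\tau)$. Its overlap with the corresponding packet of the detector is at least $c(\tau/T)^{1/2}$. By the computation in Section 3.3, the vector of commutators $[b_j,b'^\dagger]$ has length at least $c\tau^{-C}$.

Define

$$
\Psi_\tau=\exp\big[e^\tau(b'^\dagger-b')\big]\Psi .
$$

This displaces the $b_j$ by a vector $z$ with $|z|\ge c\tau^{-C}e^\tau$. The moments of the $b_j$ in $\Psi$ are polynomial, by (9) and (H3). In $\Psi_\tau$ the total count therefore differs from $|z|^2$ by at most $C\tau^C|z|$ in root mean square. By Chebyshev's inequality it exceeds $e^\tau$ with probability at least $1/2$.

The displacement adds a smooth classical solution to $\psi$. By (2), the traced-back data of $b'$ on $\mathcal S$ have $C^k$ norms $O(e^{C_k\tau})$, because they are supported in $|x|\ge e^{-C\tau}$. Bounds of the same form follow for the classical solution on every compact set.

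Now form the mixture which gives weight $e^{-R(\tau)}$ to each $\Psi_\tau$ and the remaining weight to $\Psi$. Since $\sum_\tau e^{-R(\tau)+C\tau}<\infty$ for every $C$, all its $n$-point functions exist, and its two-point function differs from that of $\Psi$ by a smooth function. It is thus a single Hadamard state in which, for all large integers $\tau$,

$$
\Pr\Big(\sum_jN'_j\ge e^\tau\Big)\ge\tfrac12e^{-R(\tau)} . \tag{31}
$$

Under $\Pr_0$ the same event has probability at most $\exp(-ce^\tau)$. There are three consequences.

(i) The remainder in (1) cannot be replaced by $Ce^{-R_1(\tau)}$ for any fixed $R_1$ with $R_1/\tau\to\infty$, even if $C$ depends on the state. To see this, take $R=\min(\sqrt{\tau R_1},\tau^2)$.

(ii) If $T/\tau\to\infty$, take $R=\sqrt{\tau T}$. Then $\Pr(Q\ge\mu T)\ge e^{-o(T)}$ for every $\mu$, and (28) fails.

(iii) Even for $T=\vartheta\tau$, the choice $R=\tau^2$ makes $T^{-1}\ln\langle e^{\lambda Q}\rangle$ diverge for every $\lambda>0$. The rate function is state independent although the generating function is not. The Corollary therefore could not have been obtained by computing (27) in the given state.

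## 5 Discussions

We have shown that the two-temperature description of a de Sitter black hole formed by collapse holds with a small relative error, down to probabilities $e^{-k\tau}$ for arbitrary $k$. It covers all subextremal masses and spins, superradiant modes and all Hadamard states. The mean spectra of [7] are its first moments, Eqs. (7) and (17). The distribution of individual records is (22), and the laws of large fluctuations are (28)–(30).

The formula (26) and its symmetry are known for thermal reservoirs [12, 14]. What is new is that they govern the radiation from a collapse in every Hadamard state, together with the sharp condition on the waiting time. A different form of state independence, which relies on measuring entire reservoirs, is known in quantum statistical mechanics [22]. Here only finitely many local observables are measured, and the mechanism is the redshift: each additional Kruskal quantum in the relevant modes costs another exponentially small factor, Eq. (20).

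The result has limitations. The band is arbitrary but fixed, and we have not optimised $\gamma$. As in [7], the exterior is taken to be exactly stationary at late times, and backreaction is neglected. Our constants are not uniform in the extremal or Nariai limits. It would be interesting to extend (1) to those limits, and to a rotating collapse whose exterior only approaches Kerr-de Sitter.
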